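\documentclass[12pt]{article}
\usepackage{times,cite,amsmath,amssymb}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\D}{{\sf D}}
\newcommand{\I}{{\sf 1}}
\newcommand{\eps}{\epsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
EXISTENCE OF ERGODIC SINGLY-THERMOSTATED\\ HAMILTONIAN DYNAMICS

\vspace{0.4in}
ABSTRACT
\end{center}

Friction controlled by a single thermostat variable can be made to
preserve the canonical distribution, but the evidence that such
dynamics can be ergodic has so far been numerical. It is proved here
that ergodic systems of this kind exist for any number of degrees of
freedom and any smooth confining potential with bounded critical
values. The equations are those of Ramshaw's general formalism, with
no noise and no change in the relation between velocity and momentum.
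The friction matrix is infinitely differentiable, may be taken
arbitrarily small over any bounded range of energies, and is positive
definite for two or more degrees of freedom. For one degree of freedom
it is allowed to change sign at high energies. The matrix is obtained
by successive approximations, and no rate of convergence of the time
averages is implied.

\sect{I. INTRODUCTION AND SUMMARY}

A deterministic thermostat is meant to replace a canonical ensemble
average by a time average along one trajectory. To do so it must
preserve the canonical distribution, and it must be ergodic. The first
requirement is well understood through the work of Nos\'e \cite{Nose},
Hoover \cite{Hoover}, and Kusnezov, Bulgac, and Bauer \cite{KBB}. For
one thermostat variable $z$ it was treated in general by Ramshaw
\cite{Ramshaw}. Consider $f$ degrees of freedom with
$H=\frac12|p|^2+V(q)$, in units in which the temperature is unity. With
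friction confined to the momenta and $z$ Gaussian, Eqs.~(12), (16),
(27), and (28) of Ref.~\cite{Ramshaw} become
\begin{equation}
\dot q=p,\qquad \dot p=-\nabla V-zg,\qquad
\dot z=p\cdot g-\nabla_p\cdot g,\qquad g\equiv\D(q,p)\,p .
\label{eom}
\end{equation}
For every symmetric friction matrix $\D$ these equations preserve the
probability measure
\begin{equation}
d\mu\propto e^{-H}\sigma(z)\,dq\,dp\,dz,\qquad
\sigma(z)=(2\pi)^{-1/2}e^{-z^2/2}.
\end{equation}
A constant scalar $\D$ gives the Nos\'e-Hoover model.

The second requirement has been much more resistant. Several
singly-thermostated oscillators pass stringent numerical tests of
ergodicity, including those of Hoover, Sprott, and Hoover \cite{HSH}
and the later logistic \cite{TBS} and signum \cite{Sprott} models. The
rigorous results have pointed the other way. Legoll, Luskin, and
Moeckel \cite{LLM} proved that the weakly coupled Nos\'e-Hoover
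oscillator has invariant tori which preclude ergodicity. Butler
\cite{Butler} extended this conclusion to other weakly coupled single
thermostats and to many integrable systems with several degrees of
freedom. Ergodicity has been proved when noise is added
\cite{LNT,Herzog}, and in special cases for deterministic samplers
which are not of mechanical form \cite{NBW}. To our knowledge it has
not been proved for Eqs.~(\ref{eom}) with any $V$ and any $\D$.

Our purpose is to show that a suitable $\D$ exists under very weak
conditions on $V$. Let $q$ range over a connected open subset of
$\mathbb R^f$ or, if $f\ge2$, of a rectangular box with periodic
boundary conditions. We assume that $V$ is smooth (i.e., $C^\infty$)
and not constant, that the sets $\{V\le E\}$ are compact, that $e^{-V}$
is integrable, and that the values of $V$ at its critical points are
bounded above. Nothing is assumed about the chaotic or integrable
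character of the unthermostated motion.

\claim{Theorem}{Let $E_0$ exceed the supremum of the critical values of
$V$, and let $\gamma_0>0$. There is a smooth symmetric matrix
$\D(q,p)$, equal to $\gamma_0e^{|p|^2/2}\I$ for $H\le E_0$ and positive
definite everywhere if $f\ge2$, such that almost every solution of
Eqs.~(\ref{eom}) exists for all time and the flow $\Phi_t$ is ergodic.
Thus for every $\mu$-integrable $F$,
\begin{equation}
A_TF\equiv\frac1T\int_0^TF\circ\Phi_t\,dt\;\longrightarrow\;\int F\,d\mu
\quad\mbox{almost everywhere as }T\to\infty .
\end{equation}}

The proof rests on three facts.
\begin{itemize}
\item[(a)] Although $\D$ does not depend on $z$, a thin layer of
friction can imitate a very general volume-preserving transformation of
$p$ and $z$.
\item[(b)] If almost every trajectory sometimes exceeds the energy $E$,
then layers placed above $E$ suffice to bring finitely many time
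averages close to their canonical values.
\item[(c)] Further layers can force trajectories trapped below a higher
energy $E'$ to make brief excursions above it, without spoiling those
averages.
\end{itemize}
We apply (b) and (c) alternately at increasing energies. Each bounded
region is altered only finitely often, so the limiting matrix is smooth.

Several of the underlying ideas are borrowed. The construction of
ergodic systems by successive perturbations goes back to Oxtoby and
Ulam \cite{OU} and Anosov and Katok \cite{AK}, and noncompactness was
used to obtain smooth models of ergodic flows by Arnoux, Ornstein, and
Weiss \cite{AOW}. Step (a) uses the Lie saturation method of control
theory \cite{Jurdjevic}. The layers in (b) imitate Andersen's random
collisions \cite{Andersen}, and are akin to the deterministic
scatterers of Klages, Rateitschak, and Nicolis \cite{KRN}. The
interception of trajectories by finitely many small cross sections in
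(c) follows Wilson \cite{Wilson}.

Trapped trajectories are discussed in Sect.~II. Facts (a), (b), and (c)
are established in Sects.~III, IV, and V, and are combined in Sect.~VI.
Section VII supplies an estimate peculiar to $f=1$ and specializes the
result to that case. Its limitations are discussed in Sect.~VIII.

\sect{II. TRAPPED TRAJECTORIES}

We call a smooth symmetric $\D$ {\em admissible} if it equals
$\gamma_0e^{|p|^2/2}\I$ near $\{H\le E_0\}$, equals $\I$ outside a
compact set, and is positive definite. When $f=1$, positivity is
required only at $p=0$. Such matrices are obtained by interpolating
between the two scalar values. Equations (\ref{eom}) give
\begin{equation}
\dot H=-z\,p\cdot g,\qquad
\frac{d}{dt}\left(H+\tfrac12z^2\right)=-z\,\nabla_p\cdot g .
\label{energy}
\end{equation}
For admissible $\D$ the divergence $\nabla_p\cdot g$ is bounded, so all
solutions exist for all time. For $E\ge E_0$, a {\em modification of
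$\D$ above $E$} means an admissible matrix which differs from $\D$ only
on a compact subset of $\{H>E\}$.

Let $\Lambda_E$ be the closed invariant set of points $(q,p,z)$ whose
trajectories satisfy $H\le E$ at all positive and negative times, and
let
\begin{equation}
K_E=\Lambda_E\cap\{H\ge E_0\}.
\end{equation}
We say that $\D$ is {\em leaky at $E$} if $K_E$ is empty. This property
is unaffected by modifications above $E$. It implies
$\mu(\Lambda_E)=0$ by the Poincar\'e recurrence theorem, because
\begin{equation}
\dot z=-f\gamma_0e^{|p|^2/2}<0\qquad(H\le E_0).
\label{drift}
\end{equation}

Every admissible $\D$ is leaky at $E_0$. Indeed, where $H\ge E_0$ the
vectors $p$ and $\nabla V$ do not vanish together, so $p$ vanishes only
at isolated instants. By Eqs.~(\ref{energy}) and (\ref{drift}), a
trajectory with $H=E_0$ therefore has $H>E_0$ just afterwards if
$z\le0$, and just before if $z>0$.

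To raise the level of leakiness we shall need to know that a large
value of $|z|$ prevents trapping.

\claim{Lemma 1}{For admissible $\D$ the set $K_E$ is compact. The bound
on $|z|$ in $K_E$ depends on $\D$ only through upper bounds for $\D$
and $\nabla_p\D$ on $\{H\le E\}$ and a positive lower bound for $\D$
there (near $p=0$ if $f=1$).}

We use $c$ and $C$ for positive constants depending only on these data.
There is a $Z_1\ge1$ such that
\begin{equation}
p\cdot g\ge c|p|^2\qquad\mbox{on }\Lambda_E\cap\{z\le-Z_1\}.
\label{coercive}
\end{equation}
This is immediate for $f\ge2$, and is shown for $f=1$ in Sect.~VII.
Since $\dot z=-{\rm tr}\,\D+O(|p|)$, we also have $\dot z\le C|p|^2$.
Thus, while a trapped trajectory has $z\le-Z_1$,
\begin{equation}
\dot H\ge c|z||p|^2,\qquad \frac{d(z^2)}{dt}\ge-C\dot H .
\end{equation}
Suppose it starts in $K_E$ with $z<0$ and $z^2>Z_1^2+C(E-E_0)$. Then
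$z<-Z_1$ and $E_0\le H\le E$ for all $t\ge0$, and
$\int_0^\infty|z||p|^2dt$ is finite. In this energy range
$|\nabla V|^2+|p|\ge c$, so that
\begin{equation}
\frac{d}{dt}\,\frac{p\cdot\nabla V}{z}
\ge\frac{|\nabla V|^2}{|z|}-C|p|
\ge\frac{c}{|z|}-C|z||p|^2 .
\end{equation}
The quantity being differentiated is bounded, so $\int_0^\infty dt/|z|$
is finite. This is impossible because $\dot z$ is bounded. Large
positive $z$ is excluded by the substitution $(t,p,z)\to(-t,-p,-z)$,
which merely replaces $\D(q,p)$ by $\D(q,-p)$. This proves Lemma 1.

\sect{III. THE MAPS PRODUCED BY THIN FRICTION LAYERS}

Consider trajectories crossing a coordinate hyperplane in a given
direction. After relabeling and reflecting the axes, we may take the
hyperplane to be $q_1=q_*$ and suppose $p_1>0$. Put
$q'=(q_2,\ldots,q_f)$ and
\begin{equation}
u_1=\int_0^{|p|}r^fe^{-r^2/2}dr,\qquad
u_j=\frac{p_j}{|p|}\quad(j\ge2),\qquad
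v=\int_{-\infty}^z\sigma(s)\,ds .
\end{equation}
Passing to polar coordinates in $p$ shows that
\begin{equation}
p_1e^{-|p|^2/2}dp=du .
\label{jac}
\end{equation}
A {\em gate} is the part of the hyperplane in which $(q',u)$ lies in an
open rectangular box, while $z$ is arbitrary. The closed box must lie
within the range of these coordinates and within $\{H>E\}$, where $E$
is the level above which $\D$ is to be modified. The flux of $\mu$
through the gate is $d\nu={\rm const}\times e^{-V}dq'\,du\,dv$, and on
the gate $H$ depends only on $q'$ and $u_1$.

For a function $\psi(q',u,v)$, let
\begin{equation}
W_j[\psi]=\frac{\partial\psi}{\partial v}\,\partial_{u_j}
-\frac{\partial\psi}{\partial u_j}\,\partial_v
\end{equation}
be its Hamiltonian vector field in the $(u_j,v)$ plane. Define
$b(v)=\sigma(z)$, so that $db/dv=-z$. We call a field {\em elementary}
if it has the form
\begin{equation}
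W=\sum_jW_j[a_jb]=-z\,a\cdot\partial_u-(\nabla_u\cdot a)\,\partial_z ,
\end{equation}
where $a(q',u)$ is smooth with compact support in the box, and
$a_1\ge0$ if $f\ge2$. According to Eq.~(\ref{jac}), adding
$p_1a\cdot\partial_u$ to $g\cdot\partial_p$ adds precisely $p_1W$ to the
vector field (\ref{eom}). For $f\ge2$ the new force $\tilde g$
satisfies $p\cdot\tilde g\ge p\cdot g$. It is produced by the matrix
\begin{equation}
\tilde\D=\D-\frac{gg^{\sf T}}{p\cdot g}
+\frac{\tilde g\tilde g^{\sf T}}{p\cdot\tilde g},
\end{equation}
which is the BFGS update familiar in optimization. This matrix equals
$\D$ wherever $\tilde g=g$. It is positive definite because the first
two terms together are semidefinite with null direction $p$, on which
the third is positive. For $f=1$ we simply take $\tilde\D=\tilde g/p$.

A {\em program} is a smooth family $W^s$ of elementary fields,
$0\le s\le1$, which vanishes near $s=0$ and $s=1$. The equation
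$dy/ds=W^s(y)$ carries each point $y$ of the gate to a final point
$\phi(y)$, and we denote the largest value of $H$ along the way by
$M(y)$. Programs can be concatenated. To {\em install} a program with
width $\delta$ is to add $\delta^{-1}p_1W^s$ to Eqs.~(\ref{eom}) in the
layer $0\le s=(q_1-q_*)/\delta\le1$. For small $\delta$ this is a
modification above $E$, and within the layer
\begin{equation}
dy/ds=W^s(y)+O(\delta)
\label{cross}
\end{equation}
uniformly for bounded $z$. A trajectory entering at $y$ thus crosses in
a time $O(\delta)$, emerges at $\phi(y)+O(\delta)$, and attains the
peak energy $M(y)+O(\delta)$.

We call a vector field on the gate {\em attainable} if, for every
$t>0$, its time-$t$ map and the corresponding peak energy can be
simultaneously approximated by the $\phi$ and $M$ of programs. The
approximation is to be uniform on compact subsets of the closed gate on
which the flow exists up to time $t$.

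\claim{Lemma 2}{The field $W_j[\psi]$ is attainable for every $j$ and
every smooth $\psi$ with compact support in the gate.}

Elementary fields are attainable, and further ones are generated by
three rules.
\begin{itemize}
\item[(i)] Positive linear combinations and local $C^1$ limits of
attainable fields are attainable. This follows from the Trotter product
formula and continuous dependence.
\item[(ii)] If $\pm W$ and $\pm W'$ are attainable, so are
$\pm[W,W']$, by the commutator product formula.
\item[(iii)] If $\pm W'$ are attainable and conserve $H$, the pullback
of an attainable field by the time-one map of $W'$ is attainable. This
follows by concatenating three programs.
\end{itemize}
In both product formulas the intermediate points converge to the
limiting trajectory, so the peak energies converge along with the maps.

Suppose first that $j\ge2$ or $f=1$, so that $W_j[ab]$ is elementary
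for scalar $a$ of either sign. Commutators of the $W_j$ correspond to
Poisson brackets in $(u_j,v)$. Let $\kappa(q',u)$ be a cutoff equal to
unity near the support of $a$. For any polynomial $P(z)$ we have
$d(bP)/dv=P'-zP$, and therefore
\begin{equation}
\{\kappa u_jb,\,abP\}-\{\kappa b,\,u_jabP\}=ab\,(P'-2zP).
\end{equation}
By induction on the degree, $W_j[abP]$ is attainable for all $a$ and
$P$. Finite sums of functions $aP$ approximate $\psi/b$ with its
derivatives for bounded $z$, which proves the lemma in this case.

There remains $j=1$ with $f\ge2$, where positivity of $\D$ restricts
the sign. We remove the restriction by using the fields $W_2$, which
conserve $H$. Fix a compactly supported $a\ge0$ depending on the
coordinates other than $(u_2,v)$. To a vector field $\eta$ in the
$(u_2,v)$ rectangle we associate
\begin{equation}
W_\eta=a\,({\rm div}\,\eta)\,\partial_{u_1}
-\frac{\partial a}{\partial u_1}\,\eta ,
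\end{equation}
which reduces to $W_1[a\alpha]$ when $\eta=\alpha\,\partial_v$. Let
$\cal C$ be the set of $\eta$ for which $W_\eta$ is attainable. It is a
convex cone, closed under local smooth limits, and it contains
$\alpha_1(u_2)b\,\partial_v$ for compactly supported $\alpha_1\ge0$.
It is also invariant under the time-one map $\Theta$ of any compactly
supported Hamiltonian in the rectangle. To see this, cut off that
Hamiltonian outside a neighborhood of the support of $a$, and apply
rule (iii) with $\Theta^*W_\eta=W_{\Theta^*\eta}$.

Let $\zeta(v)$ be the time-one map of a compactly supported field
$\theta(v)\partial_v$, and put $x=u_2-u_*$. The Hamiltonian
$-x\theta(v)$, cut off away from $x=0$, gives
$\Theta(x,v)=(x/\zeta'(v),\zeta(v))$ for small $x$. If $\rho\ge0$ is a
bump function of unit integral and $\eps$ is small, $\cal C$ therefore
contains
\begin{equation}
\Theta^*\!\left[\frac1\eps\,\rho\!\left(\frac x\eps\right)b\,\partial_v\right]
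=\frac{1}{\eps\zeta'}\,\rho\!\left(\frac{x}{\eps\zeta'}\right)b(\zeta(v))
\left(\partial_v+x\frac{\zeta''}{\zeta'}\,\partial_{u_2}\right).
\end{equation}
Integrate over $u_*$ with weight $\alpha_1(u_*)$, and take
$x/(\eps\zeta')$ as the variable of integration. As $\eps\to0$ the
result converges with all derivatives to
$\alpha_1(u_2)b(\zeta(v))\partial_v$.

In terms of $z$, the map $\zeta$ can be made to agree with
$z\mapsto\lambda(z-z_*)$ on any bounded interval, for any $\lambda>0$.
Hence $\cal C$ contains $\alpha_1\sigma(\lambda(z-z_*))\partial_v$.
Superposing these narrow Gaussians and letting $\lambda\to\infty$, we
obtain $\alpha_1(u_2)\alpha_2(z)\partial_v$ for all compactly supported
$\alpha_1,\alpha_2\ge0$. Positive sums of such products approximate
every compactly supported $\alpha\ge0$, as is seen by mollifying with a
product kernel. Thus $\alpha\,\partial_v\in\cal C$.

Finally, a rotation of a small disk through the angle $\pi$ extends to
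a map $\Theta$ of the allowed kind, and it reverses $\partial_v$. A
partition of unity then gives $-\alpha\,\partial_v\in\cal C$ as well.
Sums of the functions $\pm a\alpha$ approximate any $\psi$, and Lemma 2
follows.

\sect{IV. THE EQUALIZATION OF TIME AVERAGES}

An {\em observable} will mean a continuous function $F(q,p,z)$ which is
constant outside a compact set and has zero mean. Let $\|\cdot\|$ be
the norm of $L^1(\mu)$. The ergodic theorem \cite{Ergodic} gives
\begin{equation}
e(F)\equiv\lim_{T\to\infty}\|A_TF\|=\inf_T\|A_TF\|
=\sup_h\int Fh\,d\mu ,
\label{e}
\end{equation}
where $h$ ranges over invariant functions with $|h|\le1$.

We wish to make $e(F)$ small without much disturbing the motion over a
given time $T$. Let $M_T$ be the largest energy on a trajectory for
$0\le t\le T$. A flow $\Phi'$ is {\em $(T,\eps)$-close} to $\Phi$ if,
except for initial points of measure less than $\eps$,
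\begin{equation}
\int_0^T\min(1,|\Phi'_t-\Phi_t|)\,dt<\eps,\qquad M'_T<M_T+\eps .
\end{equation}
The values of $\eps$ add under successive modifications.

\claim{Lemma 3}{Let $\D$ be admissible and leaky at $E$. Given $T$,
$\eps$, and finitely many observables, there is a $(T,\eps)$-close
modification above $E$ for which each of them has $e(F)<\eps$.}

The plan is to randomize $(u,v)$ at a set of gates, to replace the
randomness by a fixed permutation, and to realize that permutation by
friction.

{\em Choice of gates.} Label the axes so that
$\partial V/\partial q_1$ is not identically zero. The two sets
$O_\pm=\{H>E,\ \pm p_1>0\}$ are connected, since any two points of
either can be joined after increasing $|p_1|$. Cover them by countably
many boxes in $(q_1,q',u)$, with closures in $O_\pm$, on each of which
$H$ varies by less than $\eps/4$. In each box take as gates the cross
sections at a countable dense set of values of $q_1$, all these values
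being distinct. Enumerate the gates. Let ${\cal I}_n$ be the
$\sigma$-algebra of invariant sets whose traces on each of the first
$n$ gates are independent of $(u,v)$, up to null sets.

A bounded function $h$ measurable with respect to every ${\cal I}_n$ is
constant. Indeed, its traces on nearby cross sections are related by
the smooth flow, so they depend continuously on $q_1$ in
$L^1_{\rm loc}$. Within each box $h$ therefore depends only on $q$.
Invariance then gives $p\cdot\nabla_qh=0$, in the sense of
distributions, for an open set of $p$. Hence $h$ is constant on each
box, and so on each of $O_\pm$. The two constants agree, because the
flow crosses $p_1=0$ transversally wherever $z=0$ and
$\partial V/\partial q_1\ne0$, and such points exist with $H>E$. Since
$\mu(\Lambda_E)=0$, it follows that $h$ is constant almost everywhere.

By the reverse martingale theorem we can now fix $n$ so that
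$\|{\mathbb E}[F|{\cal I}_n]\|<\eps/2$ for each given $F$. It remains
to treat $F_\perp=F-{\mathbb E}[F|{\cal I}_n]$.

Let $S$ be the union of the first $n$ gates, and $\Omega$ the union of
the trajectories which meet it. The return map $R$ of $S$ preserves
$\nu$, and $d\mu=d\nu\,dt$ on $\Omega$ \cite{Ergodic}. Let
$\hat F\in L^1(\nu)$ be the time integral of $F_\perp$ from a point of
$S$ to its next return. For an invertible $\nu$-preserving map $\phi$
of $S$, let $\Psi$ be the flow which follows Eqs.~(\ref{eom}) but jumps
by $\phi$ on each arrival at $S$. It preserves $\mu$, and it satisfies
\begin{equation}
e_\Psi(F_\perp)\le\int_S\Big|\frac1N\sum_{k=0}^{N-1}
\hat F\circ(\phi R)^k\Big|\,d\nu
\label{section}
\end{equation}
for every $N$. To see this, take $h$ in Eq.~(\ref{e}) to be invariant
under $\Psi$. Its part outside $\Omega$ is ${\cal I}_n$-measurable and
contributes nothing. The rest contributes $\int_S\hat Fh\,d\nu$, in
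which the outgoing trace of $h$ is invariant under $\phi R$.

{\em Random jumps.} In each gate, divide every side of the $(u,v)$ box
into $\ell$ equal parts to form a grid of cells. Form a second grid
with $\ell+1$ parts. Our jumps will fix $q$ and consist of a move within
a cell of the first grid, followed by a move within a cell of the
second. Almost every trajectory misses the edges of the gates and
crosses them finitely often before time $T$. We can therefore fix
$\ell$ so large that every such $\Psi$ is $(T,\eps/2)$-close to $\Phi$.

Consider the stationary Markov chain $y_k$ on $S$, with law
proportional to $\nu$, in which $R$ is followed by two such moves to
uniformly distributed random points. Its transition operator is the
product of a unitary operator and two orthogonal projections.
Comparison of $L^2$ norms shows that a function fixed by the product is
fixed by all three. The two grids have no interior dividing plane in
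common, so such a function is independent of $(u,v)$ on each gate. It
is also invariant under $R$, and hence is the trace of an
${\cal I}_n$-measurable function. Every bounded fixed function is
therefore orthogonal to $\hat F$. By the ergodic theorem for stationary
Markov chains \cite{Ergodic},
\begin{equation}
{\mathbb E}\,\Big|\frac1N\sum_{k=0}^{N-1}\hat F(y_k)\Big|
\label{markov}
\end{equation}
tends to zero as $N\to\infty$. We fix $N$ so that it is as small as
desired.

{\em Frozen jumps.} Subdivide each cell into $L=m^{f+1}$ congruent
subcells, and let each move be a translation to a uniformly chosen
subcell of the same cell. As $m\to\infty$ the operators of these moves
converge strongly to the two projections. The expectation
(\ref{markov}) therefore converges to its former value. This is
immediate when $\hat F$ takes finitely many values, and follows in
general by $L^1$ approximation, since every $y_k$ has the same fixed
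law.

Now choose instead, once and for all, an independent uniform random
permutation of the subcells of each cell of each grid. If the values of
these permutations are revealed only as needed, the resulting sequence
can be coupled to the preceding chain. The two agree until, in one of
the grids, a departure subcell or an arrival subcell is repeated.

In the chain, an arrival subcell is uniform in its cell given the past.
By stationarity and the symmetry of the move, a departure subcell is
uniform in its cell given the future. Any specified repetition thus has
probability at most $1/L$, and the coupling fails within $N$ steps with
probability at most $2N^2/L$. For large $m$ the expectation
(\ref{markov}) is therefore small for the frozen permutations as well.
Summing over the given observables, we find one choice of permutations
for which the right member of Eq.~(\ref{section}) is less than $\eps/2$
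for all of them. This choice defines $\phi$, and $e_\Psi(F)<\eps$.

{\em Realization by friction.} We smooth $\phi$ in a standard way
(cf.~Ref.~\cite{BG}). It is a product of exchanges of adjacent
subcells. Each exchange consists of a half turn of their union in a
$(u_j,v)$ plane, followed by a half turn of each subcell. Away from
arbitrarily small neighborhoods of its boundary and axis, the half turn
of a box is the time-one map of a field $W_j[\psi]$ supported in the
box. One takes the level curves of $\psi$ to be concentric rounded
rectangles, each traversed with period 2, and cuts off in the remaining
coordinates.

Lemma 2 now provides programs whose maps converge to $\phi$ locally
uniformly on an open subset of $S$ of full measure. Install them with
widths tending to zero sufficiently fast. By Eq.~(\ref{cross}), for
almost every initial point the resulting forward trajectories converge
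to that of $\Psi$ except at the instants of the jumps. Since $H$ varies
by less than $\eps/4$ within a layer, these flows are eventually
$(T,\eps/2)$-close to $\Psi$. Moreover, $\|A_{T'}F\|$ converges for
every fixed $T'$, so Eq.~(\ref{e}) shows that eventually $e(F)<\eps$.
This proves Lemma 3.

\sect{V. THE REMOVAL OF TRAPPED TRAJECTORIES}

Lemma 3 can only be reapplied at a higher energy after the trapped set
there has been eliminated. We do this by lifting its trajectories to
high energy and returning them at once to nearly the same place. Every
such trajectory must be caught, including any that the modification
itself creates.

\claim{Lemma 4}{Let $\D$ be admissible and leaky at $E$, let $E'>E$,
and suppose $\mu(\Lambda_{E'})<\eps$. For every $T$ there is a
$(T,2f\eps)$-close modification above $E$ which is leaky at $E'$.}

For $0\le i\le f$, let $G_i$ be the open set where $H>E$ and $p_j\ne0$
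for some $j>i$. Call a trajectory {\em exceptional} at step $i$ if it
passes through $K_{E'}$ and never enters $G_i$. There are none for
$i=0$, by leakiness at $E$ and the fact that $p$ vanishes only at
isolated instants when $H>E$. Since $G_f$ is empty, their absence for
$i=f$ is the desired conclusion.

It therefore suffices to pass from $i-1$ to $i$ by two $(T,\eps)$-close
modifications which retain $\mu(\Lambda_{E'})<\eps$. Each will be taken
from a sequence whose trajectories converge to the previous ones for
almost all initial points and almost all times. Along such a sequence
the inequality $\mu(\Lambda_{E'})<\eps$ eventually holds, by Fatou's
lemma, because entering $\{H>E'\}$ is an open condition.

{\em Preparation of the gates.} Every exceptional trajectory at step
$i$ enters $G_{i-1}$, so it crosses some gate normal to $q_i$. We use
the notation of Sect.~III for this gate, and extend it in the direction
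of increasing $u_1$ until $H>E'+1$ near its top face. The exceptional
points of $K_{E'}$ form a compact set by Lemma 1, so finitely many
gates intercept all their trajectories. Small displacements preserve
this property and put the gates in distinct hyperplanes.

The first modification makes the friction scalar near these gates.
Replace $\D$ by $(1-\kappa)\D+\kappa\I$, where $0\le\kappa\le1$ and
$\kappa=1$ near the closed gates. Near each gate we take $\kappa$ to be
a fixed cutoff, supported where $H>E$ and $p_1>0$, times a cutoff in
$q_1$ of shrinking width. Equations (\ref{eom}) contain no $q$
derivatives of $\D$. The vector field thus changes by a locally bounded
amount, in layers which are crossed in a vanishing time, so the
trajectories converge locally uniformly. The bound in Lemma 1 is also
uniform in the width.

For small width the gates therefore still intercept all exceptional
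trajectories. Otherwise a sequence which missed them would have a
subsequence converging to an exceptional trajectory of the former flow.
The latter crosses a gate transversally, which is a contradiction. We
fix such a width, and from now on $\D$ denotes the prepared matrix.

Where $\D=\I$ near a gate, the quantities $q$, $z$, and $p/|p|$ change
at rates bounded independently of $z$, while $\log|p|$ changes at the
rate $-z+O(1)$. Consequently there is a $Z$ with the following {\em
escape property}. A trajectory at or just beyond a closed gate with
$z\le-Z$ reaches $H>E'$ in a time $O(1/Z)$. Meanwhile it stays where
$\D=\I$, and both $q_1$ and $u_1$ increase. The corresponding statement
holds backward in time at the gate when $z\ge Z$.

{\em The excursions.} Choose an open $U'\supset\Lambda_{E'}$ with
$\mu(U')<\eps$. Let $U$ be the open set of points whose trajectories
lie in $U'$ for $-T\le t\le0$. Then $U\supset\Lambda_{E'}$, and only
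points of $U'$ reach $U$ within time $T$. By compactness, the
exceptional trajectories are intercepted by finitely many small open
boxes in $(q',u,v)$, whose closures lie in $U$ and in the gates. We
call these boxes {\em targets}.

For a target with $v$-range $|v-v_0|<w_0$, choose a smooth $w(u_1)>0$
which equals $w_0$ over the target and then falls rapidly to a very
small value. The region $|v-v_0|\le w(u_1)$, with $q',u_2,\ldots,u_f$
ranging over the closed target, is a funnel. We continue it from the
bottom of the target to a level inside the gate where $H>E'+1$. Set
\begin{equation}
\psi=\frac{v-v_0}{w(u_1)}
\end{equation}
near the funnel, and cut $\psi$ off just outside it. The flow of
$W_1[\psi]$ conserves $\psi$ and has $du_1/ds=1/w$ in the funnel, so it
lifts every point of the target above $E'+1$ in a bounded time. Follow
it by the reverse flow for the same time, and do this in turn for each
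target in the gate.

The net map is the identity. The peak energy exceeds $E'+1$ on the
targets, and equals $H$ outside the supports of the functions $\psi$.
These supports lie in $U$, except for arbitrarily thin neighborhoods of
compact pieces of the surfaces $v=v_0$ in the gates. Almost every
trajectory misses those surfaces. We can therefore arrange that the
initial points reaching the supports within time $T$ have measure less
than $\eps$.

By Lemma 2 there are programs whose maps $\phi_n$ tend to the identity,
and whose peak energies tend to the one just described, uniformly for
bounded $z$. Install them with sufficiently small widths $\delta_n$.
Almost every trajectory then converges to that of $\D$ apart from the
crossing instants, and for large $n$ the new flow is $(T,\eps)$-close.
It remains to show that it has no exceptional trajectories.

{\em Large values of $|z|$.} The programs are uncontrolled at large
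$|z|$. However, for large $n$, whenever a trajectory trapped below $E'$
meets the support of the added term, it makes a complete crossing
governed by Eq.~(\ref{cross}) and enters with $|z|\le Z+1$.

To prove this, note that $z$ changes by at most some $C_n$ during one
stay in the layer over the closed gate, where $C_n$ is independent of
$z$ and $\delta_n$. Suppose the support is met with $z\le-Z-C_n$. Then
$z\le-Z$ for the rest of the stay, which lasts a time $O(\delta_n)$.
Outside the support, $u_1$ increases and $q',u_2,\ldots,u_f$ change at
bounded rates. The support is at a positive distance from the faces of
the $(q',u)$ box. For small $\delta_n$ the trajectory can therefore
leave only through the top face, where $H>E'$, or through
$q_1=q_*+\delta_n$, where the escape property applies. In neither case
is it trapped. The case $z\ge Z+C_n$ is excluded in the same way
backward in time.

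In the remaining case $|z|\le Z+C_n$, and Eq.~(\ref{cross}) applies if
$\delta_n$ is small enough. By the escape property, the entry point $y$
has $z<Z$ and $\phi_n(y)$ has $z>-Z-\frac12$. For large $n$ the
homeomorphism $\phi_n$ changes $z$ by less than $\frac12$ on
$\{|z|\le Z+1\}$. The connected set $\{z>-Z-\frac12\}$ then misses the
image of $\{z=-Z-1\}$ and meets the image of $\{z>-Z-1\}$, so it is
contained in the latter. Hence $y$ has $z>-Z-1$, as asserted.

{\em Absence of exceptional trajectories.} Suppose there were one for
each of infinitely many $n$. Each passes through a fixed compact subset
of $\{H\ge E_0\}$. This follows from the preceding bound if it meets
the support of the added term, and from Lemma 1 for $\D$ if it does
not. The same bound shows that its crossings are separated by times
bounded away from zero, and that their durations and net displacements
tend uniformly to zero.

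A subsequence therefore converges on bounded time intervals, apart from
the crossings, to a trajectory of $\D$. The limit passes through
$K_{E'}$ and avoids $G_i$, so it crosses a target. For large $n$ the
approximating trajectory then enters the layer through that target and
is lifted above $E'$. This contradiction proves Lemma 4.

\sect{VI. THE ERGODIC LIMIT}

Let $F_1,F_2,\ldots$ be observables which are dense among the functions
of zero mean in $L^1(\mu)$, and let $\D_0$ be admissible. We construct
$\D_k$, $E_k\ge E_{k-1}+1$, and $T_k\ge k$ such that $\D_k$ is a
modification of $\D_{k-1}$ above $E_{k-1}$, is leaky at $E_k$, and
satisfies
\begin{equation}
\|A_{T_k}F_l\|<2^{-k}\quad(l\le k),\qquad
\mu\{M_{T_k}\ge E_k\}<2^{-k}.
\label{stage}
\end{equation}

Given $\D_{k-1}$, apply Lemma 3 above $E_{k-1}$ to obtain
$e(F_l)<2^{-k}$ for $l\le k$. Choose first $T_k$ and then $E_k$ so
large that Eq.~(\ref{stage}) holds. These inequalities are strict and
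the $F_l$ are uniformly continuous. For some $\eps>0$ they therefore
hold for every flow which is $(T_k,(2f+1)\eps)$-close to this one.

Apply Lemma 3 again above $E_{k-1}$, with this $T_k$ and $\eps$, to an
observable $F$ which equals unity on $\{H\le E_k\}$. Its time average
is unity on $\Lambda_{E_k}$, so
\begin{equation}
\mu(\Lambda_{E_k})\le e(F)<\eps .
\end{equation}
Lemma 4 now supplies $\D_k$.

The matrices $\D_j$ with $j\ge k$ all agree on $\{H\le E_k\}$, and
$E_k\to\infty$. Their limit $\D$ is therefore smooth, has the
prescribed form for $H\le E_0$, and is positive definite if $f\ge2$.

By Eq.~(\ref{stage}), the trajectories of $\D$ and $\D_k$ coincide for
$0\le t\le T_k$, except on a set of measure less than $2^{-k}$. The
same is true for $-T_k\le t\le0$, because the flow of $\D_k$ preserves
$\mu$. Hence almost every trajectory of $\D$ exists for all time, and
the resulting flow preserves $\mu$ by the Liouville equation. For this
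flow and $k\ge l$,
\begin{equation}
e(F_l)\le\|A_{T_k}F_l\|\le2^{-k}\left(1+2\max|F_l|\right).
\end{equation}
Thus $e(F_l)=0$ for every $l$. By density, $e(F)=0$ for every
integrable $F$ of zero mean, so the flow is ergodic. Birkhoff's theorem
gives convergence almost everywhere, and the Theorem follows.

\sect{VII. ONE-DIMENSIONAL OSCILLATORS}

When $f=1$ the matrix $\D$ is a scalar $\gamma(q,p)$, and
Eqs.~(\ref{eom}) become
\begin{equation}
\dot q=p,\qquad \dot p=-V'(q)-z\gamma p,\qquad
\dot z=\gamma p^2-\frac{\partial(\gamma p)}{\partial p}.
\label{one}
\end{equation}
We have still to verify Eq.~(\ref{coercive}) for admissible $\gamma$.
Choose $p_*>0$ so that $\gamma\ge c>0$ when $|p|\le p_*$ and $H\le E$.
Let $d$ exceed the diameter of $\{V\le E\}$, and put
\begin{equation}
Z_1=1+\frac{\max|V'|}{cp_*}+\frac{d\,\max|\dot z|}{p_*},
\end{equation}
where the maxima are taken over $\{H\le E\}$.

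Suppose a trapped trajectory has $z\le-Z_1$ and $|p|\ge p_*$ at some
instant. During the following time $d/p_*$ we have $c|z|p_*>|V'|$, so
$|p|$ cannot fall through $p_*$. The coordinate then moves a distance
at least $d$ in one direction, which is impossible. Hence $|p|<p_*$ on
$\Lambda_E\cap\{z\le-Z_1\}$, and Eq.~(\ref{coercive}) follows.

In particular, Eqs.~(\ref{one}) are ergodic for a suitable smooth
$\gamma$ in each of the customary test cases \cite{TBS}: the harmonic
oscillator $V=q^2/2$, the quartic oscillator $V=q^4/4$, and the double
well $V=q^4/4-q^2/2$. The function $\gamma$ is positive for $H\le E_0$,
where $E_0$ is as large as we please. We have not shown that it can be
kept nonnegative everywhere, because the reversal of sign in Sect.~III
used a second momentum component. Friction of indefinite sign is a
relaxation of the formalism which is expressly permitted in Sect.~II of
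Ref.~\cite{Ramshaw}.

\sect{VIII. CONCLUDING REMARKS}

One Gaussian thermostat variable, acting through smooth friction on the
momenta alone, is thus sufficient for exact canonical sampling with any
number of degrees of freedom. A result of this generality requires a
friction {\em matrix}. If $\D=\gamma\I$ and $V$ is a central potential
in the plane, the angular momentum obeys $\dot J=-z\gamma J$. Its sign
is then conserved, and no choice of $\gamma(q,p)$ is ergodic.

There is no conflict with Refs.~\cite{LLM,Butler}, which concern
particular friction laws or the weak-coupling limit of a fixed one.
Here the friction can be arbitrarily weak for $H\le E_0$, but it is not
required to be weak elsewhere. In fact the limiting system has no
invariant tori or periodic orbits at all. Any trajectory of bounded
energy lies in some $\Lambda_{E_k}$, and hence in $\{H<E_0\}$, where
$z$ decreases steadily.

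The Theorem is an existence result, and does not furnish a practical
algorithm. The matrix $\D$ depends on the potential and the
temperature, and we have no bounds on its growth or on the time needed
for averages to converge. A set of trajectories of measure zero may
escape to infinity in finite time. We have not imposed the symmetry
$\D(q,-p)=\D(q,p)$, which would make the dynamics time-reversible. Nor
does the argument decide whether the simple models of
Refs.~\cite{HSH,TBS,Sprott} are ergodic at the coupling strengths for
which they appear to be.

\sect{REFERENCES}
\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
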